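\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\Ts}{T_{\mathrm{st}}^{g_0}}
\newcommand{\Tsg}{T_{\mathrm{st}}^{g}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[A short proof of the boundedness of effective potentials]
{A short proof of the boundedness of effective potentials in string compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Disconzi, Douglas and Pingali showed that the four-dimensional effective potential of a warped
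compactification is bounded below on conformal metrics of fixed volume and bounded total scalar
curvature. We give a direct proof of their theorem, with explicit constants, using one integration
by parts and the Cauchy--Schwarz inequality. The point is that the critical warp factor maximizes
the potential, so that the unwarped potential is a lower bound. The same observation removes the
restriction on the scaling of the string source in three or more internal dimensions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

When string or M theory is compactified on a closed $n$-manifold $M$, the vacuum energy seen in four
dimensions depends on the internal metric $g$ and on the other fields on $M$. If warping is ignored,
the curvature contributes a multiple of $-\int_M R_g\,dV_g$, which for $n\geq 3$ can be made
arbitrarily negative by a rapidly varying conformal factor. Douglas \cite{Do} proposed to deal with
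this by including a warp factor $v>0$ and solving its constraint equation. His potential is
\begin{gather}
\cV(v)=\frac12\int_M v^2\Big(-R_g+\frac12F_g-\frac12\Tsg\Big)\,dV_g
-\frac32\int_M|\nabla_g v|_g^2\,dV_g,
\qquad \int_M v\,dV_g=\frac1{G_N}.
\label{potential}
\end{gather}
Here $F_g\geq0$ is the flux term, $\Tsg$ accounts for sources of stringy origin, and $G_N>0$ is
Newton's constant. He conjectured that the critical value of $\cV$ is bounded below as $g$ ranges
over the metrics of fixed volume in a conformal class.

Disconzi, Douglas and Pingali \cite[Theorem 2.1]{DDP} proved this assuming an upper bound on
$\int_M R_g\,dV_g$ and a condition on $\Tsg$. Theirs is the only proof we know of. It appeals to the
Fredholm alternative to define the critical value, and then divides into cases. When the integral of
$\Tsg$ is conformally invariant, or is compensated by the flux, the argument is brief: one divides
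the constraint by the warp factor, integrates, and applies Jensen's inequality. Most of the proof
concerns sources that scale as $\Tsg=e^{-2\beta\varphi}\Ts$ under $g=e^{2\varphi}g_0$, with
$0\leq\beta\leq1$. That case is treated by contradiction, in a background metric of constant scalar
curvature, through two weighted integral identities and a bootstrap for the $L^s$ norms of
$e^{\varphi}$.

We show that none of this analysis of the conformal factor is needed. A critical point with negative
energy is a global maximum of $\cV$, so every trial warp factor gives a lower bound. A constant
trial factor, together with the inequality $e^{s\varphi}\leq1+e^{n\varphi}$ for $0\leq s\leq n$,
gives the whole theorem. The complete proof occupies the first part of section \ref{proof}. The
later sections are supplementary: section \ref{trial} obtains further bounds from other trial
factors, and section \ref{examples} shows that the remaining hypotheses are necessary.

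The tools are classical. Multiplying an equation by $f^2/u$, where $u$ is a positive solution, is the
device of Jacobi and Picone; see \cite{FS} for its use on manifolds. The resulting quotient is
P\'olya's characterization of torsional rigidity \cite{PS}, whose version for Schr\"odinger operators
can be found in \cite[\S3]{BB}. For $f\equiv1$ our computation is the brief argument of \cite{DDP}
recalled above. The potential is written as such a quotient, evaluated on the solution of the
constraint, in \cite[(3.9)]{DST}, and the stabilizing effect of warping at second order is studied in
\cite{Do,DST}. Our contribution is the observation that this one inequality covers every case of the
theorem, and more.

\section{Statement of the results\label{results}}

Let $(M,g_0)$ be a compact Riemannian manifold without boundary, of dimension $n\geq1$ and volume
$V_0$. Fix constants $A>0$ and $\beta\geq0$, smooth $p$-forms $F^{(p)}$ for $1\leq p\leq L$, and a
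function $\Ts\in C^\infty(M)$. For $\varphi\in C^\infty(M)$ and $g=e^{2\varphi}g_0$, put
\begin{gather*}
F_g=\sum_{p=1}^L|F^{(p)}|_g^2,\qquad \Tsg=e^{-2\beta\varphi}\,\Ts,\qquad
W_g=\frac16\big(2R_g+\Tsg-F_g\big).
\end{gather*}
A critical point of (\ref{potential}) satisfies $-\Delta_gv+W_gv=-\alpha/6$, where $\alpha$ is a
Lagrange multiplier, and the critical value is $\alpha/(4G_N)$. Only $\alpha<0$ matters for a lower
bound. In that case $u=6v/|\alpha|$ is a positive solution of
\begin{gather}
-\Delta_gu+W_g\,u=1,
\label{eq_u}
\end{gather}
and the critical value is
\begin{gather}
\fF(\varphi)=-\frac{3}{2G_N^2\int_Mu\,dV_g}.
\label{functional}
\end{gather}
In \cite{DDP}, equation (\ref{eq_u}) is multiplied by $-e^{2\varphi}$ and expanded in terms of $g_0$
and $\varphi$, which does not change its solutions.

Let $\cS$ be the set of $\varphi\in C^\infty(M)$ such that $\vol_g(M)=A$ and (\ref{eq_u}) has a
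positive solution. For $\eta>0$ let
\begin{gather*}
\cS_\eta=\Big\{\varphi\in\cS~\Big|~\int_MR_g\,dV_g\leq\eta\Big\},\qquad
\widetilde\cS_\eta=\Big\{\varphi\in\cS_\eta~\Big|~\int_M(F_g-\Tsg)\,dV_g\geq-\eta\Big\}.
\end{gather*}
We shall also refer to the condition
\begin{gather}
\int_M\Tsg\,dV_g=\int_M\Ts\,dV_{g_0}\quad\text{for all } g=e^{2\varphi}g_0,
\label{invariance}
\end{gather}
which \cite{DDP} introduce to model orientifold planes.

\begin{theorem}
In the setting above, the following hold. \\

\noindent (1) The map $\fF:\cS\to\RR$ is well defined, that is, (\ref{functional}) does not depend on
the choice of $u$. It satisfies
\begin{gather}
\fF(\varphi)\geq-\frac{1}{4G_N^2A^2}\int_M\big(2R_g+\Tsg-F_g\big)\,dV_g.
\label{unwarped}
\end{gather}

\noindent (2) Suppose that $0\leq\beta\leq\frac n2$ or that (\ref{invariance}) holds, and put
$\tau=(V_0+A)\max_M|\Ts|$. Then
\begin{gather*}
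\fF(\varphi)\geq-\frac{2\eta+\tau}{4G_N^2A^2}\quad\text{for all }\varphi\in\cS_\eta.
\end{gather*}
In particular, a uniform bound on $R_g$ gives a lower bound on $\fF$, and for $n=2$ the map $\fF$ is
bounded below on all of $\cS$. \\

\noindent (3) For every $\beta\geq 0$,
\begin{gather*}
\fF(\varphi)\geq-\frac{3\eta}{4G_N^2A^2}\quad\text{for all }\varphi\in\widetilde\cS_\eta.
\end{gather*}
\label{main_theorem}
\end{theorem}

The method also gives the following. Part (a) appears to be new. Part (b) is
\cite[Proposition 2.2]{DDP}, which is deduced there from the contradiction argument that we bypass.

\begin{prop}
Let $n\geq3$ and $\eta>0$.

\noindent (a) For every $\beta\geq0$, the map $\fF$ is bounded below on $\cS_\eta$.

\noindent (b) For $0\leq\beta\leq1$, it is bounded below on the set of $\varphi\in\cS$ with
$\|\varphi\|_{L^1(M,g_0)}\leq\eta$.
\label{further}
\end{prop}

\subsection{Discussion of the hypotheses}

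Part (2) is stated in \cite{DDP} for $0\leq\beta\leq1$, for $\beta=\frac n2$, and under
(\ref{invariance}). When $n\geq2$, our range $0\leq\beta\leq\frac n2$ contains the first two cases,
so theorem \ref{main_theorem} contains their theorem. We do not need $M$ to be orientable or
$R_{g_0}$ to be constant.

The statement in \cite{DDP} does not explicitly exclude $n=1$. Read literally, it therefore includes
one more case, namely $n=1$ with $\frac12<\beta\leq1$. The conclusion of (2) is false in that case,
as we show in section \ref{examples}. In fact the examples there and proposition \ref{further}
determine the exponents for which (2) gives a lower bound for arbitrary data: they are
$0\leq\beta\leq\frac n2$ when $n\leq2$, and all $\beta\geq0$ when $n\geq3$.

\section{Proof of theorem \ref{main_theorem}\label{proof}}

Let $\varphi\in\cS$ and let $u>0$ solve (\ref{eq_u}). Gradients and norms in this section refer to
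$g$. For $f\in C^\infty(M)$ write
\begin{gather*}
Q_g(f)=\int_M\big(|\nabla f|^2+W_gf^2\big)\,dV_g.
\end{gather*}

\noindent\emph{Proof of theorem \ref{main_theorem}-(1)}:
Multiply (\ref{eq_u}) by $f^2/u$ and integrate by parts. Since
$2\langle X,Y\rangle-|Y|^2\leq|X|^2$ for $X=\nabla f$ and $Y=f\nabla u/u$,
\begin{gather*}
\int_M\frac{f^2}{u}\,dV_g
=\int_M\Big(2\frac fu\langle\nabla f,\nabla u\rangle-\frac{f^2}{u^2}|\nabla u|^2+W_gf^2\Big)\,dV_g
\leq Q_g(f).
\end{gather*}
By the Cauchy--Schwarz inequality,
\begin{gather*}
\Big(\int_Mf\,dV_g\Big)^2\leq\int_M\frac{f^2}{u}\,dV_g\int_Mu\,dV_g\leq Q_g(f)\int_Mu\,dV_g.
\end{gather*}
For $f=u$ these are all equalities. Therefore
\begin{gather}
\frac{1}{\int_Mu\,dV_g}=\min_{\int_M f\,dV_g\neq0}\ \frac{Q_g(f)}{\big(\int_Mf\,dV_g\big)^2}.
\label{variational}
\end{gather}
The right side does not involve $u$, so $\fF$ is well defined. Taking $f\equiv1$ gives
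(\ref{unwarped}). \\

\noindent\emph{Proof of theorem \ref{main_theorem}-(2)}:
If $0\leq\beta\leq\frac n2$, then $e^{(n-2\beta)\varphi}\leq1+e^{n\varphi}$, as one sees by
considering the sign of $\varphi$. Since $\int_Me^{n\varphi}\,dV_{g_0}=A$,
\begin{gather*}
\int_M\Tsg\,dV_g=\int_Me^{(n-2\beta)\varphi}\,\Ts\,dV_{g_0}\leq(V_0+A)\max_M|\Ts|=\tau.
\end{gather*}
Under (\ref{invariance}) the same bound is immediate. As $F_g\geq0$, the integral in
(\ref{unwarped}) is at most $2\eta+\tau$ on $\cS_\eta$. If $|R_g|\leq\Lambda$, we may take
$\eta=\Lambda A$. If $n=2$, the Gauss--Bonnet formula gives $\cS_\eta=\cS$ for
$\eta\geq4\pi\chi(M)$. \\

\noindent\emph{Proof of theorem \ref{main_theorem}-(3)}:
On $\widetilde\cS_\eta$ the integral in (\ref{unwarped}) is at most $3\eta$ by definition.
\hfill$\qed$

\subsection{Remarks}

Since $\cV(v)=-\frac32Q_g(v)$, formula (\ref{variational}) says that
\begin{gather*}
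\fF(\varphi)=\max\Big\{\cV(v)~\Big|~\int_Mv\,dV_g=\frac1{G_N}\Big\}.
\end{gather*}
The right side of (\ref{unwarped}) is $\cV$ at the constant warp factor $v=1/(G_NA)$. In physical
terms, solving the warp factor constraint in an anti-de Sitter compactification can only raise the
energy above its unwarped value.

The constant in (\ref{unwarped}) is sharp. Equality holds whenever $W_g$ is a positive constant, as
for a round sphere without sources, because then $u=1/W_g$.

\section{Other trial warp factors\label{trial}}

We now prove proposition \ref{further}. By (\ref{variational}), it is enough to choose for each
$\varphi$ a function $f>0$ so that $Q_g(f)$ is bounded above and $\int_Mf\,dV_g$ is bounded away from
zero. We take $f=h(\varphi)$, where $h$ is a function of one variable. In this section gradients and
norms refer to $g_0$, and ``bounded'' means bounded independently of $\varphi$.

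Multiply the conformal formula (\ref{scalar}) by $h(\varphi)^2e^{n\varphi}$ and integrate by parts to
get
\begin{gather}
\int_MR_gh^2\,dV_g=\int_Me^{(n-2)\varphi}
\Big(R_{g_0}h^2+(n-1)\big((n-2)h^2+4hh'\big)|\nabla\varphi|^2\Big)\,dV_{g_0}.
\label{weighted_R}
\end{gather}
Discarding the flux term, we obtain
\begin{gather}
Q_g(h(\varphi))\leq\int_Me^{(n-2)\varphi}\Big(a_h|\nabla\varphi|^2+\frac13R_{g_0}h^2\Big)\,dV_{g_0}
+\frac16\int_M\Tsg h^2\,dV_g,
\label{Q_h}
\end{gather}
where $a_h=(h')^2+\frac43(n-1)hh'+\frac13(n-1)(n-2)h^2$. As in section \ref{proof},
\begin{gather}
\int_Me^{s\varphi}\,dV_{g_0}\leq V_0+A\quad\text{for }0\leq s\leq n.
\label{moments}
\end{gather}

\noindent\emph{Proof of proposition \ref{further}-(a)}:
Since $n\geq3$, identity (\ref{weighted_R}) with $h\equiv1$ and (\ref{moments}) show that
$\int_Me^{(n-2)\varphi}|\nabla\varphi|^2\,dV_{g_0}$ is bounded on $\cS_\eta$. Now take
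$h(t)=(1+e^{-\beta t})^{-1}$. Both $h$ and $h'=\beta h(1-h)$ are bounded, and hence so is $a_h$.
Moreover $h(t)\leq e^{\beta t}$, so $\Tsg h^2\leq\max_M|\Ts|$. Thus the right side of (\ref{Q_h}) is
bounded above.

Define $t_0$ by $e^{nt_0}V_0=A/2$. The set $\{\varphi<t_0\}$ has $g$-volume at most $A/2$, and $h$ is
positive and nondecreasing. Hence $\int_Mh(\varphi)\,dV_g\geq h(t_0)A/2$. \\

\noindent\emph{Proof of proposition \ref{further}-(b)}:
Take $h(t)=e^{-(n-2)t/2}$, which corresponds to the weight in the first integral identity of
\cite[\S3]{DDP}. Then $a_h=-\frac1{12}(n^2-4)h^2\leq0$, so
\begin{gather*}
Q_g(h(\varphi))\leq\frac13\int_MR_{g_0}\,dV_{g_0}+\frac16\int_Me^{2(1-\beta)\varphi}\,\Ts\,dV_{g_0},
\end{gather*}
and the right side is bounded by (\ref{moments}). Jensen's inequality gives
\begin{gather*}
\int_Mh(\varphi)\,dV_g=\int_Me^{\frac{n+2}2\varphi}\,dV_{g_0}
\geq V_0\exp\Big(-\frac{(n+2)\eta}{2V_0}\Big),
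\end{gather*}
which completes the proof. \hfill$\qed$

\section{Examples\label{examples}}

We give three families along which $\fF\to-\infty$. In each of them the fluxes vanish, the volume is
$A$, and $W_g>0$. The operator $-\Delta_g+W_g$ is then invertible, so (\ref{eq_u}) has a unique smooth
solution. Evaluating the equation at a minimum and at a maximum of $u$ gives
$0<u\leq1/\min_MW_g$. In particular $\varphi\in\cS$, and it suffices to arrange that
$\max_Mu\to0$. \\

\noindent\emph{The circle, with $\beta>\frac12$.}
Let $M=\RR/\ZZ$, $g_0=dx^2$ and $\Ts\equiv1$. Given a positive integer $k$, choose a smooth $\psi$
with $\int_Me^{\psi}dx=A$ and $\int_Me^{(1-2\beta)\psi}dx\geq k$. This can be done by making $\psi$
very negative on half of the circle. Put $\varphi(x)=\psi(kx)$. Then $R_g=0$, so $\varphi\in\cS_\eta$
for every $\eta>0$, and $\int_MW_g\,dV_g\geq k/6$. Integrating (\ref{eq_u}) gives
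$\int_MW_gu\,dV_g=A$, so $\min u\leq6A/k$.

By uniqueness $u$ has period $1/k$. Each maximum point therefore lies within $g$-distance $A/k$ of a
minimum point. In the arclength parameter $u''=W_gu-1\geq-1$, and Taylor's formula at the maximum
yields
\begin{gather*}
\max u\leq\frac{6A}{k}+\frac{A^2}{2k^2}\longrightarrow0.
\end{gather*}

\noindent\emph{The torus, with $\beta>1$.}
Let $M=\RR^2/\ZZ^2$ with its flat metric, and let $\Ts\equiv1$. Fix a smooth function $\rho$ which
equals $|x|^2$ on the disc $D=\{|x|\leq\frac14\}$ and is positive off $D$. For $0<\ve\leq\frac14$ put
$e^{2\psi}=c\,(\ve^2+\rho)^{-2}$, with $c$ chosen so that $\int_Me^{2\psi}dx=A$. The integral over $D$
alone is at least $\pi c/(2\ve^2)$, so $c\leq2A\ve^2/\pi$. For $\varphi(x)=\psi(kx)$ we have
\begin{gather*}
W_g(x)=\Big[e^{-2\psi}\Big(-\frac23k^2\Delta_{g_0}\psi+\frac16e^{-2(\beta-1)\psi}\Big)\Big](kx).
\end{gather*}
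On $D$ one computes $-e^{-2\psi}\Delta_{g_0}\psi=4\ve^2/c\geq2\pi/A$. Off $D$, as $\ve\to0$, the
function $\Delta_{g_0}\psi$ stays bounded while $\psi\to-\infty$ uniformly. For each $k$ we can thus
choose $\ve$ so that $W_g\geq k^2/A$ everywhere. Since $\int_MR_g\,dV_g=0$, the condition on $\beta$
in theorem \ref{main_theorem}-(2) cannot be dropped for $n=2$. \\

\noindent\emph{The sphere, without a curvature bound.}
It is well known that scalar curvature can be arbitrarily large at fixed volume; see \cite{Ko}. Here
is an elementary instance. Let $g_0$ be the round metric on $S^n$, with $n\geq3$, and let
$\Ts\equiv0$. Fix a smooth concave function $r$ on $[0,\infty)$ which equals $\sin t$ near $0$ and is
constant for $t\geq2$. For $\ell>2$, double the metric $dt^2+r(t)^2g_{S^{n-1}}$, $0\leq t\leq\ell$,
across $t=\ell$. The result is a long capped cylinder, whose scalar curvature
\begin{gather*}
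-2(n-1)\frac{r''}{r}+(n-1)(n-2)\frac{1-(r')^2}{r^2}
\end{gather*}
has a positive lower bound independent of $\ell$.

The substitution $ds=dt/r$ writes this metric as $r^2(ds^2+g_{S^{n-1}})$, $s\in\RR$, whereas
$g_0=(\cosh s)^{-2}(ds^2+g_{S^{n-1}})$. Near each pole $r=1/\cosh(s-s_0)$ for some $s_0$, so the
conformal factor $r\cosh s$ extends smoothly and positively to $S^n$. The volume tends to infinity
with $\ell$, so after rescaling to volume $A$ we have $\min W_g=\frac13\min R_g\to\infty$. Hence the
bound on the total scalar curvature cannot simply be omitted when $n\geq3$.

\appendix

\section{Conventions and formulae}

We use the Laplacian $\Delta_g=\operatorname{div}_g\nabla_g$, as in \cite{DDP}, and $dV_g$ is the
Riemannian measure. On a closed surface, the Gauss--Bonnet formula reads
$\int_MR_g\,dV_g=4\pi\chi(M)$. If $g=e^{2\varphi}g_0$, then $dV_g=e^{n\varphi}dV_{g_0}$,
$|\nabla_gf|_g^2=e^{-2\varphi}|\nabla_{g_0}f|_{g_0}^2$, and
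\begin{gather}
R_g=e^{-2\varphi}\big(R_{g_0}-2(n-1)\Delta_{g_0}\varphi-(n-1)(n-2)|\nabla_{g_0}\varphi|_{g_0}^2\big).
\label{scalar}
\end{gather}
Formula (\ref{scalar}) is not used in the proof of theorem \ref{main_theorem}.

\end{document}
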